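# Quasi-linearly many path measurements do not determine a bounded-degree network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kannan, Mathieu and Zhou asked whether every connected $n$-vertex graph of bounded degree can be reconstructed from $n\,\mathrm{polylog}\,n$ distance queries. We show that the answer is no: $n\cdot 2^{\Omega((\log n)^{1/3})}$ queries are necessary. The best previous lower bound was $\Omega(n\log n)$. Our bound holds for randomized adaptive algorithms on graphs of maximum degree 3 and polylogarithmic diameter. It holds even when the task is only to verify a given graph, and even when queries return path correlation data or entire routes. We also give a deterministic algorithm that reconstructs every bounded-degree graph of diameter $D$ from $n^{1+o(1)}D$ distance queries.

## 1. Introduction

Network tomography tries to recover a network from end-to-end measurements. Berkolaiko, Duffield, Ettehad and Manousakis [1] characterized the networks that are determined by their complete *path correlation data* (PCD). These data are the lengths of the intersections of routes that share a source or a receiver. We study how many measurements are needed.

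We work in a setting favorable to the observer. The hidden graph is connected, undirected and unweighted, with a known set of $n$ vertices and maximum degree at most $\Delta$. Every vertex is a measurement site. Routes are shortest paths, are symmetric, and are *consistent* in the sense of [1]: the intersection of any two routes is connected or empty. There are three kinds of query.

- A **distance query** $(u,v)$ returns $d(u,v)$.
- A **PCD query** $(u;v,v')$ returns the length of the common part of the routes from $u$ to $v$ and from $u$ to $v'$. Taking $v=v'$ gives a distance query.
- A **route query** $(u,v)$ returns the whole route. Two route queries simulate a PCD query.

*Reconstruction* means finding the edge set. *Verification* means deciding whether the hidden graph equals a given graph. Logarithms are to base 2, and $\tilde O$ hides polylogarithmic factors.

### Previous results

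Without a degree bound, $\Omega(n^2)$ distance queries are needed, because one extra edge can be hidden between two leaves of a star [9]. For bounded degree the following was known.

- Kannan, Mathieu and Zhou [2] gave a randomized reconstruction algorithm using $\tilde O(n^{3/2})$ distance queries. Buraczewski and Gawrychowski [3] recently improved this to $n^{4/3+o(1)}$.
- Verification by distance queries and reconstruction by route queries are both possible with $n\cdot2^{O(\sqrt{\log n\log\log n})}$ queries [2].
- The best lower bound for reconstruction was $\Omega(n\log n)$ distance queries, due to Bastide and Groenland [4]; see the account in [3].

Kannan, Mathieu and Zhou asked whether $\tilde O(n)$ distance queries always suffice. This has been the central question in the area [4, 6, 8]. The answer is yes for chordal and outerplanar graphs [2], graphs of bounded treelength [5, 7], and random regular graphs [6].

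### New results

We answer the question in the negative.

**Theorem 1.** *There is a constant $c_0>0$ such that, for every sufficiently large $n$, some connected $n$-vertex graph $G$ of maximum degree 3 and diameter at most $\log^3 n$ has the following property.*

*Suppose a randomized adaptive algorithm accepts $G$ with probability at least $2/3$, and rejects with probability at least $2/3$ each graph obtained from $G$ by adding an edge between two leaves. Then its expected number of queries on $G$ is at least*
$$n\cdot 2^{c_0(\log n)^{1/3}}.$$
*This holds for distance queries. For a suitable consistent routing on each of these graphs, it also holds for PCD queries and route queries.*

So neither reconstruction nor verification is possible with $\tilde O(n)$ queries of any of the three kinds. In particular, the factor $n^{o(1)}$ in the verification and route-query algorithms of [2] cannot be made polylogarithmic. The bound also applies to the betweenness oracle of [11], since three distance queries simulate a betweenness query.

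Our second result shows that the bound has the right form for networks of small diameter.

**Theorem 2.** *A deterministic polynomial-time algorithm, given the vertex set and $\Delta\ge2$, reconstructs any connected graph of maximum degree at most $\Delta$ and diameter $D$ using*
$$nD\cdot 2^{O\left(\sqrt{\log n\,\log(\Delta\log n)}\right)}$$
*distance queries.*

For example, every bounded-degree expander can be reconstructed with $n^{1+o(1)}$ distance queries. For fixed $\Delta\geq3$ and $C\ge3$, the query complexity of reconstructing graphs of diameter at most $\log^C n$ lies between
$$n\cdot2^{\Omega((\log n)^{1/3})}\quad\text{and}\quad n\cdot 2^{(\log n)^{1/2+o(1)}}.$$
This is true for all three kinds of query, with or without randomness.

### Idea of the lower bound

We hide an edge between the tips $\alpha,\beta$ of two long pendant paths. A useful query essentially has the form $(w,\beta)$, and it detects the edge only if $d(w,\alpha)\le d(w,\beta)-2$. We therefore want a graph, and a symmetric random walk on a set of its vertices, such that for *every* vertex $w$ and *every* starting point, one step of the walk is very unlikely to move two or more units closer to $w$.

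In a star, the center is equally far from all the leaves. With bounded degree, shortest paths must branch gradually, and the vertices just after the branch points tend to distinguish many pairs. We prevent this with a nested family of regions of the walk that has three properties:

1. Every state of a region lies deep inside one of its subregions. This makes the branching harmless.
2. From any state outside a region, the walk is very unlikely to enter it.
3. In each smallest region, the walk almost always increases a potential.

Section 2 constructs the walk. Sections 3 and 4 realize its regions by distances in a graph of maximum degree 3. Sections 5 and 6 prove the two theorems.

## 2. A random walk on flags

Let $J$ be a sufficiently large integer. A *flag* is a sequence of subspaces
$$0=V_0\subset V_1\subset\dots\subset V_J\subset V_{J+1}=\mathbb F_2^{2J},\qquad \dim V_i=i\quad(i\le J).$$
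Let $\Omega$ be the set of pairs $\omega=(V,\varphi)$, where $V$ is a flag and $\varphi\in\{1,\dots,5\}$. One step of the walk chooses a uniform sign $\delta=\pm1$ and acts as follows.

- If $1\le\varphi+\delta\le5$, replace $\varphi$ by $\varphi+\delta$.
- If $\varphi+\delta=6$, keep $\varphi$ and resample $V_i$ for every odd $i\le J$. Each is chosen independently and uniformly among the $i$-dimensional subspaces between $V_{i-1}$ and $V_{i+1}$.
- If $\varphi+\delta=0$, keep $\varphi$ and resample $V_i$ in the same way for every even $i$ with $2\le i\le J$.

A *symbol* is a nonzero vector $c\in\mathbb F_2^{2J}$. Its *index* in $\omega$ is the least $i$ with $c\in V_i$. Its *height* is
$$h_c(\omega)=\begin{cases}5(i-1)+\varphi& i\le J,\ i\text{ odd},\\ 5i+1-\varphi& i\le J,\ i\text{ even},\\ 5J+1& i=J+1.\end{cases}$$
Define $\psi:\{1,\dots,5J+1\}\to\{0,\dots,45J\}$ by $\psi(1)=0$ and
$$\psi(h+1)-\psi(h)=6,\,7,\,8,\,9,\,15\qquad\text{for } h\equiv1,\,2,\,3,\,4,\,0\pmod 5\text{ respectively}.$$

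**Lemma 3.** *Let $\omega'$ be a random step from $\omega$, and let $c$ be a symbol.*

*(a) The transition matrix is symmetric, and its entries are at most $1/2$.*

*(b) Always $|h_c(\omega')-h_c(\omega)|\le1$.*

*(c) If $h_c(\omega)=5J+1$, then $\Pr[h_c(\omega')\le5J]\le2^{-J}$.*

*(d) If $h_c(\omega)\le5J$, then $\mathbb E\,\psi(h_c(\omega'))\ge\psi(h_c(\omega))+\tfrac12$.*

*Proof.* Moves that change $\varphi$ are symmetric. Resampling one parity picks a uniform flag among those agreeing with $V$ in the other parity, which is also symmetric. The two signs lead to different values of $\varphi$. This proves (a).

Suppose $c$ has index $i\le J$, so that its height lies in the block $\{5i-4,\dots,5i\}$. One sign attempts to raise the height by one, and the other attempts to lower it by one. An attempt that stays in the block succeeds. There are two other cases.

- An attempt to rise from $5i$ resamples $V_i$ and fixes $V_{i-1}$ and $V_{i+1}$. There are at least three choices for $V_i$, and exactly one contains $c$. With probability at least $2/3$ the height becomes $5i+1$. Otherwise it is unchanged.
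- An attempt to fall from $5i-4$ fixes $V_i$. If $i=1$, the height is unchanged. If $i>1$, then $V_{i-1}$ is resampled among three choices, exactly one of which contains $c$. With probability $1/3$ the height becomes $5i-5$. Otherwise it is unchanged.

If $c$ has index $J+1$, its height changes only when $V_J$ is resampled to $V_{J-1}+\langle c\rangle$. This is one of $2^{J+1}-1$ choices, and the new height is then $5J$. This proves (b) and (c).

For (d), the expected change of $\psi$ is $\frac12$ when $h\equiv2,3,4\pmod 5$. It is at least $\frac{15}3-\frac92=\frac12$ when $h\equiv0$, and at least $\frac62-\frac{15}6=\frac12$ when $h\equiv1$. ∎

Let $X=\Omega^J$, with elements $x=(x^1,\dots,x^J)$. Let $P$ be the walk on $X$ that takes an independent step in every coordinate. Then
$$|X|\le(5\cdot2^{2J^2})^J\le2^{3J^3},\qquad P(x,y)=P(y,x)\le2^{-J}.\tag{1}$$

A *word* is a sequence $\sigma=(\sigma_1,\dots,\sigma_t)$ of symbols, of length $|\sigma|=t\le J$. Its *region* is
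$$R_\sigma=\{x\in X: h_{\sigma_i}(x^i)\le5J\text{ for all }i\le t\}.$$
In particular $R_\emptyset=X$. For a word of length $J$, put
$$\Psi_\sigma(x)=\sum_{i=1}^J\psi\big(h_{\sigma_i}(x^i)\big)\in\{0,\dots,45J^2\}.$$

Suppose $|\sigma|=J$, $y\in R_\sigma$ and $x\sim P(y,\cdot)$. Then $\Psi_\sigma(x)-\Psi_\sigma(y)$ is a sum of $J$ independent variables in $[-15,15]$, each of mean at least $1/2$ by Lemma 3(d). Hoeffding's inequality gives
$$\Pr[\Psi_\sigma(x)\le\Psi_\sigma(y)]\le\exp\Big(-\frac{2(J/2)^2}{30^2J}\Big)=e^{-J/1800}.\tag{2}$$

## 3. The core graph

We build a graph $G_0$ that contains $X$ as a set of vertices, called *terminals*. It consists of a *backbone* and long paths called *legs*.

Each backbone vertex $v$ has a depth $\operatorname{dep}(v)$, and every backbone edge joins consecutive depths. We say $v$ is *above* $v'$, and $v'$ is *below* $v$, if $v=v'$ or some backbone path from $v$ to $v'$ increases the depth at every step.

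Put
$$b=4J^3,\qquad A=5(J-1)\ge4J.$$
A further integer $E$ is fixed below. Put $Y=(E+1)(2b+1)$.

### Diamonds and chains

A *diamond* consists of two complete binary trees of height $b$ glued along their leaves. Its two roots are its *top* and *bottom*, whose depths differ by $2b$. The $2^b$ glued leaves are its *middle vertices*.

For $S\subseteq X$ and an integer $e\geq 0$, a diamond *of type* $(S,e)$ has one designated middle vertex for each $x\in S$. This vertex $p$ is a *port*, with *label* $x$ and *excess* $e(p)=e$.

A *chain* is a sequence of diamonds in which the bottom of each is joined by an edge to the top of the next. To *hang* a chain from $v$ is to join $v$ by an edge to the top of its first diamond. Note that each port is above all later diamonds of its chain.

### The backbone

The backbone has four parts, listed from top to bottom.

1. **Private chains.** For each $x\in X$ take a chain $C_x$ of $E+1$ diamonds. The top of the first diamond is the terminal $x$, at depth 0. This diamond has no ports. Its middle vertices, at depth $b$, are the *entries of $x$*. The remaining diamonds have types $(X,0),(X,1),\dots,(X,E-1)$. Join the bottom of $C_x$ to a new vertex $z_x$, at depth $Y$.

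2. **The merging tree.** Add a tree of maximum degree 3 whose leaves are the vertices $z_x$ and a new vertex $o_\emptyset$, with every $z_x$ at distance $b$ from $o_\emptyset$. Such a tree exists because $|X|\le2^{b-1}$. Depth increases towards $o_\emptyset$, which has depth $Y+b$.

3. **Selection trees and height chains.** For each word $\sigma$ of length $t<J$, make $o_\sigma$ the root of a complete binary tree of height $2J$. Name its leaves $a_{\sigma c}$, one for each symbol $c$. One leaf is left over, and we call it *spare*. From $a_{\sigma c}$ hang the *height chain of $\sigma c$*. It has $A$ diamonds, indexed in order by $h=5,\dots,5J-1$, of types
$$\Big(\{x\in R_\sigma:h_c(x^{t+1})\le h\},\ \ E+tA+h-5\Big).$$
Join the bottom of this chain to a new vertex $o_{\sigma c}$.

4. **Final chains.** For each word $\sigma$ of length $J$, hang from $o_\sigma$ the *final chain of $\sigma$*. Its diamonds are indexed in decreasing order by $s=45J^2,\dots,0$, and have types
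$$\Big(\{x\in R_\sigma:\Psi_\sigma(x)=s\},\ \ E+JA\Big).$$

Every port in the height chain or final chain of a word $\sigma$ has its label in $R_\sigma$.

Let $\Lambda$ be the maximum of $\operatorname{dep}(v)-\operatorname{dep}(o_\emptyset)$ over the backbone. It does not depend on $E$, and $\Lambda=O(J^2b)=O(J^5)$. Now fix
$$E=2\Lambda+3b,\qquad L=2Y-E.$$

### The legs

Join each port $p$, with label $x$, to an entry of $x$ by a new path of length
$$L-b+e(p)-\operatorname{dep}(p).$$
This path is the leg of $p$, and it also has label $x$. Use different entries for different ports. This is possible because each diamond has at most one port labelled $x$, and for large $J$ the number of diamonds is at most
$$|X|(E+1)+2^{2J^2}\cdot O(J^2)<2^b.$$

This completes $G_0$. It is connected and has maximum degree 3, and its terminals have degree 2. Its diameter is $O(Y)=O(J^8)$. It has at most $2^{2b}\cdot O(J^8)\le2^{9J^3}$ vertices.

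A port in a private chain has $\operatorname{dep}(p)-e(p)\le Y-E$. Every other port has $\operatorname{dep}(p)-e(p)\le Y+b+\Lambda-E$. Hence
$$\text{every leg has length at least }\ Y-2b-\Lambda=\tfrac12(L-b)>b.\tag{3}$$

Until the end of Section 4, $d$ denotes distance in $G_0$.

**Lemma 4.**

*(a) If $v$ is above a port with label $y$ and excess $e$, then $d(v,y)\le L+e-\operatorname{dep}(v)$.*

*(b) If $y\in R_\sigma$, then $o_\sigma$ is above a port with label $y$ and excess $E+|\sigma|A$.*

*(c) If $m$ is an entry of a terminal other than $x$, then $d(m,y)\le L-b\le d(m,x)$ for every $y\in X$.*

*Proof.* (a) Walk down to the port, follow its leg, and climb $b$ edges to $y$.

(b) If $|\sigma|=J$, use the diamond of index $\Psi_\sigma(y)$ in the final chain. If $|\sigma|=t<J$, let $c$ span the subspace $V_1$ of $y^{t+1}$. Then $h_c(y^{t+1})\le5$, so the first diamond in the height chain of $\sigma c$ has the required port.

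(c) The entry $m$ has depth $b$ and is above a port with label $y$ and excess 0. So (a) gives the first inequality. For the second, consider a simple path from $m$ to $x$.

- If it uses no leg, it visits the merging tree, so its length is at least $(Y-b)+Y\ge L-b$.
- Suppose it uses exactly one leg, that of a port $p$. If it traverses the leg from $p$ to the entry, it also has at least $(\operatorname{dep}(p)-b)+b$ backbone edges. If it traverses the leg towards $p$, it needs at least $\operatorname{dep}(p)$ backbone edges to reach $x$. In both cases its length is at least $L-b+e(p)\geq L-b$.
- If it uses two or more legs, its length is at least $L-b$ by (3). ∎

## 4. One step of the walk rarely moves two units closer

**Proposition 5.** *Let $\varepsilon=(J+2)2^{-J}+e^{-J/1800}$. For every vertex $w$ of $G_0$ and every $y\in X$,*
$$\Pr_{x\sim P(y,\cdot)}\big[d(w,x)\le d(w,y)-2\big]\le\varepsilon.$$

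*Proof.* If $w$ is in the backbone, let $w_0=w$. Otherwise let $w_0$ be the port of the leg containing $w$. Let $\tau$ be the longest word such that $w_0$ is below $a_\tau$, or the empty word if there is none. Both $w_0$ and $\tau$ depend only on $w$.

Consider three bad events for the random terminal $x$.

- **(B1)** The vertex $w$ is interior to a leg labelled $x$, or $w_0\in C_x$.
- **(B2)** For some $i\le|\tau|$, we have $h_{\tau_i}(y^i)=5J+1$ and $h_{\tau_i}(x^i)\le5J$.
- **(B3)** We have $|\tau|=J$, $y\in R_\tau$ and $\Psi_\tau(x)\le\Psi_\tau(y)$.

Event (B1) holds for at most two values of $x$, so it has probability at most $2\cdot2^{-J}$ by (1). Event (B2) has probability at most $J2^{-J}$ by Lemma 3(c). Event (B3) has probability at most $e^{-J/1800}$ by (2).

Fix $x$ with $P(y,x)>0$ for which no bad event holds. We show that $d(w,y)\le d(w,x)+1$. Let $Q$ be a shortest path from $w$ to $x$. It suffices to find a vertex $v$ on $Q$ with
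$$d(v,y)\le d(v,x)+1.\tag{4}$$

**The shape of $Q$.** If $Q$ contains an entry of a terminal other than $x$, that entry satisfies (4) by Lemma 4(c). So assume it contains none.

If $w$ is interior to a leg, then that leg is not labelled $x$, because (B1) fails. So $Q$ leaves it through $w_0$. Any leg that $Q$ traverses completely is labelled $x$. Once $Q$ reaches an entry of $x$, at most $b$ edges remain, so by (3) it uses no further leg. Thus, after $w_0$, there are two possibilities: either $Q$ stays in the backbone, or it follows the backbone to a port $p$ labelled $x$, takes the leg of $p$, and climbs $b$ edges to $x$.

Suppose $Q$ stays in the backbone after $w_0$. Since $w_0\notin C_x$, it passes through $z_x$, and at least $Y$ edges then remain. Hence $d(z_x,x)\ge Y$. The vertex $z_x$ is above $o_\emptyset$, so Lemma 4(a,b) gives $d(z_x,y)\le L+E-Y=Y$. Thus $z_x$ satisfies (4).

We may therefore assume that $Q$ leaves the backbone at a port $p$ labelled $x$. Every vertex $v$ of $Q$ from $w_0$ to $p$ then satisfies
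$$d(v,x)\ge L+e(p)-\operatorname{dep}(v).\tag{5}$$
By (5) and Lemma 4(a), the vertex $p$ itself satisfies (4) whenever

> $(*)$ $p$ is above a port with label $y$ and excess at most $e(p)+1$.

If $p$ is in a private chain, then $(*)$ holds. Use the next diamond, or use Lemma 4(b) with $\sigma=\emptyset$ if $p$ is in the last diamond.

Otherwise $p$ lies in the height chain or the final chain of some word $\sigma$, and $x\in R_\sigma$. There are three cases.

**Case 1: $y\in R_\sigma$, and $p$ is in the height chain of $\sigma$.** Let $t=|\sigma|$, and let $h$ be the index of the diamond containing $p$. By Lemma 3(b),
$$h_{\sigma_t}(y^t)\le h_{\sigma_t}(x^t)+1\le h+1.$$
If $h<5J-1$, the next diamond has a port with label $y$ and excess $e(p)+1$. If $h=5J-1$, then $e(p)=E+tA-1$, and Lemma 4(b) gives such a port below $o_\sigma$. So $(*)$ holds.

**Case 2: $y\in R_\sigma$, and $p$ is in the final chain of $\sigma$.** If $w_0$ is outside this chain, then $Q$ passes through $o_\sigma$ on its way to $p$. By Lemma 4(a,b) and (5),
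$$d(o_\sigma,y)\le L+E+JA-\operatorname{dep}(o_\sigma)\le d(o_\sigma,x),$$
so $o_\sigma$ satisfies (4).

If $w_0$ is in this chain, then $\tau=\sigma$. Since (B3) fails, $\Psi_\sigma(y)<\Psi_\sigma(x)$. So $y$ has a port of the same excess in a later diamond, and $(*)$ holds.

**Case 3: $y\notin R_\sigma$.** Let $i$ be least with $h_{\sigma_i}(y^i)=5J+1$. Let $\sigma'$ and $\sigma''$ be the prefixes of $\sigma$ of lengths $i$ and $i-1$. Then $y\in R_{\sigma''}$.

Since $x\in R_\sigma$, Lemma 3(b) gives $h_{\sigma_i}(x^i)=5J$. The height chain of $\sigma'$ has ports only for heights up to $5J-1$, so $p$ is not in that chain. Hence $p$ is below $o_{\sigma'}$, and
$$e(p)\ge E+iA.$$

Put $a=a_{\sigma'}$. If $w_0$ were below $a$, then $\tau_i=\sigma_i$, and (B2) would hold. So $w_0$ is not below $a$, and the backbone path from $w_0$ to $p$ passes through $a$.

From $a$, climb $2J$ edges to $o_{\sigma''}$ and apply Lemma 4(a,b). Using $A\ge4J$ and then (5), we get
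$$\begin{aligned}d(a,y)&\le2J+L+E+(i-1)A-\big(\operatorname{dep}(a)-2J\big)\\&\le L+E+iA-\operatorname{dep}(a)\\&\le d(a,x).\end{aligned}$$
Thus $a$ satisfies (4). ∎

## 5. Proof of Theorem 1

### The graph

Given a large $n$, take $J=\lfloor(\frac1{10}\log n)^{1/3}\rfloor$. Then $|V(G_0)|\le n^{0.9}$ and $|X|\le n^{0.3}$. Put
$$\ell=\operatorname{diam}(G_0)+2\lceil\log n\rceil+2=O(J^8).$$
Let $f$ be the largest power of two with $|V(G_0)|+|X|f(\ell+2)\le n$.

Join each terminal $x$ by an edge to the root of a new complete binary tree with $f$ leaves. Extend each of these leaves by a path of $\ell$ new vertices, called a *whisker*. The free end of the whisker is a *tip of $x$*. Let $T_x$ be the set of all vertices just attached to $x$. Finally, bring the number of vertices up to exactly $n$ by attaching a binary tree of height at most $\log n$ to a spare leaf of $G_0$.

Call the result $G$. From now on $d$ denotes distance in $G$. We have only attached pendant trees, so distances within $G_0$ are unchanged.

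The graph $G$ has maximum degree 3. With the whiskers deleted it has diameter at most $\ell$, so $\operatorname{diam}(G)\le3\ell\le\log^3n$ for large $n$. Every tip is at the same distance $\lambda$ from its own terminal. By the maximality of $f$, the number of tips is
$$N=|X|f\ge\frac n{4(\ell+2)}.$$

### The hidden edge

Choose $y\in X$ uniformly, and then $x\sim P(y,\cdot)$. Choose a uniform tip $\alpha$ of $x$ and, independently, a uniform tip $\beta$ of $y$. By (1), the law of $(\alpha,\beta)$ is symmetric, each of $\alpha$ and $\beta$ is uniform on the $N$ tips, and $\Pr[\alpha=\beta]\le2^{-J}$.

Let $G'$ be $G$ with the edge $\alpha\beta$ added, or $G$ itself if $\alpha=\beta$. It also has maximum degree 3.

**Lemma 6.** *For any fixed vertices $u,v$, we have $\Pr[d_{G'}(u,v)\ne d(u,v)]\le8\varepsilon/N$.*

*Proof.* If the distance changes, then
$$d(u,\alpha)+1+d(\beta,v)<d(u,v),\tag{6}$$
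or the same inequality holds with $\alpha$ and $\beta$ exchanged.

We claim that (6) forces $u$ to lie on the whisker of $\alpha$, or $v$ on the whisker of $\beta$. Let $s(u)$ be the distance from $u$ to the set of non-whisker vertices. If neither alternative holds, then $d(u,\alpha)\ge s(u)+\ell$ and $d(\beta,v)\ge s(v)+\ell$. But $d(u,v)\le s(u)+s(v)+\ell$, which contradicts (6).

This leaves four events. By the symmetry of the law of $(\alpha,\beta)$, and by exchanging $u$ and $v$, it suffices to show that
$$\Pr[\text{(6) holds and $v$ lies on the whisker of $\beta$}]\le2\varepsilon/N.$$

At most one tip has $v$ on its whisker, and $\beta$ equals that tip with probability $1/N$. Condition on this. Then $y$ is fixed and $x\sim P(y,\cdot)$. By the triangle inequality, (6) implies
$$d(u,\alpha)\le d(u,\beta)-2.\tag{7}$$

Let $w$ be the vertex of $G_0$ nearest to $u$. The event $u\in T_x$ has conditional probability at most $2^{-J}\le\varepsilon$. Outside this event,
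$$d(u,\alpha)=d(u,w)+d(w,x)+\lambda,\qquad d(u,\beta)\le d(u,w)+d(w,y)+\lambda.$$
So (7) implies $d(w,x)\le d(w,y)-2$. By Proposition 5, this has conditional probability at most $\varepsilon$. ∎

### Distance queries

Take an algorithm as in Theorem 1, and let $q$ be its expected number of queries on $G$. Run it on $G$ and on $G'$ with the same random bits. It accepts $G$ with probability at least $2/3$, and accepts $G'$ with probability at most $1/3+2^{-J}$. So the two runs differ with probability at least $1/4$.

The runs can differ only if some query made in the run on $G$ has a different answer in $G'$. The run on $G$ is independent of $(\alpha,\beta)$. Lemma 6 and a union bound therefore give $1/4\le8\varepsilon q/N$. Hence
$$q\ge\frac N{32\varepsilon}\ge\frac{n}{128(\ell+2)\varepsilon}=n\cdot2^{\Omega(J)}=n\cdot2^{\Omega((\log n)^{1/3})}.$$

### Route and PCD queries

Number the edges of $G$ as $1,\dots,m$, and give the added edge the number $m+1$. Solely to break ties, give edge $i$ the cost $1+2^{i-m-2}$, and route along cheapest paths.

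The perturbations sum to less than 1, and distinct edge sets have distinct costs. So cheapest paths are unique, and they are shortest paths. Uniqueness makes the routing symmetric and consistent.

The perturbation of the added edge exceeds all the other perturbations combined. So a route uses that edge only if doing so strictly reduces the number of edges. Consequently, the route between $u$ and $v$ is the same in $G$ and $G'$ whenever their distance is the same. The argument for distance queries now applies verbatim to route queries. A PCD query is determined by two routes, which costs only a further factor of 2. ∎

## 6. Proof of Theorem 2

The notation in this section is independent of Sections 2–5.

We repeatedly cover the edges by smaller vertex sets. Such covers, and the use of 2-neighborhoods to bound their sizes, come from [2], which builds on Thorup and Zwick [10]. From [3] we take two ideas: a center need only be checked against nearby vertices, and a cover of small overlap lets us find neighbors cheaply. We combine these with a local search that takes at most $D$ steps, and we control the overlap by multiplicative weights. Removing one ball at a time resembles the greedy capture method of [12].

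Write $B(a,r)$ for the ball of radius $r$ around $a$, and put $\gamma=\Delta^2+1\ge|B(a,2)|$. Following a shortest path from $a$ for up to two steps shows that, for $r\ge1$,
$$B(a,r+1)\subseteq\bigcup_{a'\in B(a,2)}B(a',r-1).\tag{8}$$
Put $\mu=\lceil(2\gamma+1)\ln n\rceil+\Delta+1$.

**Lemma 7.** *Let $U$ be a set of vertices and let $\kappa\ge1$. Suppose the neighbors of any vertex of the graph can be found with at most $q$ queries, where $q\ge|U|$. Then $O(\gamma^2\kappa Dq\log n)$ queries suffice to find a family of subsets of $U$ such that:*

1. *every edge with both ends in $U$ has both ends in some member;*
2. *every member has size at most $\max(|U|/\kappa,\ \Delta+1)$;*
3. *every vertex lies in at most $\mu$ members.*

*Proof.* Maintain a set $R$ of remaining vertices, each with a weight. Initially $R=U$ and all weights are 1. Write $\operatorname{wt}(S)$ for the total weight of $S\cap R$. While $R$ is nonempty, perform the following round.

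Put $W=\operatorname{wt}(R)$ and $\theta=W/(\gamma\kappa)$. For any vertex $a$ of the graph, let $r(a)$ be the least $r\geq 0$ with $\operatorname{wt}(B(a,r))\ge\theta$. Then $r(a)\le D$, and $|U|$ queries determine $r(a)$.

Start at any vertex $a$. As long as some $a'\in B(a,2)$ has $r(a')<r(a)$, move to $a'$. There are at most $D$ moves, and examining one position costs at most $(\Delta+1)q+\gamma|U|\le2\gamma q$ queries.

Let $a$ be the final position and $r=r(a)$. Output the set $R\cap B(a,r+1)$, and delete $B(a,r)$ from $R$. If $r\ge1$, multiply the weight of each surviving vertex of the output set by $1+\frac1{2\gamma}$. This ends the round.

If $r\ge1$, then every $a'\in B(a,2)$ has $\operatorname{wt}(B(a',r-1))<\theta$. By (8), the output set has weight less than $\gamma\theta=W/\kappa$, so the multiplication adds at most $\theta/2$ to the total weight. If $r=0$, the output set has at most $\Delta+1$ vertices, and no weight is added.

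In both cases the deletion removes weight at least $\theta$. So each round multiplies $W$ by at most $1-\frac1{2\gamma\kappa}$. Since $W\ge1$ while $R$ is nonempty, there are $O(\gamma\kappa\log n)$ rounds, which gives the query bound. Property 2 follows because all weights are at least 1 and $W\le|U|$ throughout.

For property 1, consider the first round that deletes an end of the edge. Both ends lie in that round's output set.

For property 3, a vertex can appear in an output set in three ways.

- It is deleted in that round. This happens once.
- Its weight is multiplied. Weights never exceed $n$, so this happens at most $\ln n/\ln(1+\frac1{2\gamma})\le(2\gamma+1)\ln n$ times.
- The round has $r=0$ and deletes one of its neighbors. This happens at most $\Delta$ times. ∎

Now put
$$t=\Big\lceil\sqrt{\log n/\log\mu}\,\Big\rceil,\qquad\kappa=n^{1/t},\qquad m_i=(\Delta+1)n/\kappa^i.$$
For $i=0,\dots,t$ we construct a family $\mathcal F_i$ of vertex sets, each of size at most $m_i$, such that every edge lies inside some member and every vertex lies in at most $\mu^i$ members. The family $\mathcal F_0$ consists of the whole vertex set.

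Given $\mathcal F_i$, we can find the neighbors of any vertex by querying it against every vertex of every member containing it. This costs at most $q=\mu^im_i$ queries.

To obtain $\mathcal F_{i+1}$, keep the members of size at most $m_{i+1}$, and replace each of the others by the family from Lemma 7. The required properties hold because $m_{i+1}\ge\Delta+1$. At most $n\mu^i/m_{i+1}$ members are replaced, so this stage costs
$$O\big(nD\gamma^2\kappa^2\mu^{2i}\log n\big)$$
queries. Finally, query all pairs inside each member of $\mathcal F_t$. This finds every edge and costs at most $n\mu^t(\Delta+1)$ queries.

The total is $O(nD\,n^{2/t}\mu^{2t+2})$. Since $\log\mu=O(\log n)$, our choice of $t$ makes this $nD\cdot2^{O(\sqrt{\log n\log\mu})}$. As $\log\mu=O(\log(\Delta\log n))$, this is the stated bound. The algorithm runs in polynomial time and does not need to know $D$. ∎

## 7. Remaining questions

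Two gaps remain. First, for verification, and for reconstruction at polylogarithmic diameter, we have placed the exponent of $\log n$ only between $1/3$ and $1/2$. Second, Theorem 1 does not exclude reconstruction from $n^{1+o(1)}$ distance queries at arbitrary diameter. There the best upper bound is still $n^{4/3+o(1)}$ [3].
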